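\documentclass[12pt]{amsart}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm U}
\newcommand{\Mat}{\mathrm M}
\newcommand{\T}{\mathsf T}
\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathcal C}
\newcommand\CF{\mathcal F}
\newcommand\CS{\mathcal S}
\newcommand\g{\mathfrak g}
\newcommand\eps{\varepsilon}
\newcommand\sub{\subseteq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{exmps}[equation]{Examples}

\title[Orbit duality and parabolic conjugacy]
{Orbit duality and parabolic conjugacy\\ in general linear groups}
\author{Claude}
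\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite-dimensional algebra over a perfect field and let
$V$ be an $A$-bimodule. We match the orbits of $A^\times$ on $V$ with
its orbits on $V^*$ by linear algebra, without counting points. This
gives an explicit bijection between the conjugacy classes in
$\GL_n(q)$ under two associated parabolic subgroups, in response to a
question of Goodwin and R\"ohrle. For unipotent groups the bijection
is algebraic; in particular, the conjugacy classes and the coadjoint
orbits of the unitriangular group are parameterized by piecewise
isomorphic sets. We also obtain Kac's theorem on indecomposable
representations for all hereditary algebras over infinite perfect
fields, by a proof that does not pass through finite fields.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $q$ be a power of a prime $p$, and denote by $\U_n(q)$ the upper
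unitriangular subgroup of $\GL_n(q)$. The conjecture that the class
number of $\U_n(q)$ is polynomial in $q$ goes back to G.~Higman
\cite{H}. I.~Pak and A.~Soffer \cite{PS} have confirmed it for
$n\le16$ and have given evidence against it for large $n$. Prompted by
this conjecture, J.~Alperin \cite{A} counted the orbits of $\U_n(q)$
acting by conjugation on the whole of $\GL_n(q)$. S.~M.~Goodwin and
G.~R\"ohrle \cite{GR} then proved that the number of orbits of any
parabolic subgroup $P$ on $\GL_n(q)$ is polynomial in $q$. They also
noticed that this number does not change when the diagonal blocks of
$P$ are permuted, and they asked for a natural bijection to explain
this; see \cite[Prop.\ 1.2]{GR} and the comment after it.

Two more familiar coincidences are of the same kind. The group
$\U_n(q)$ has as many conjugacy classes as coadjoint orbits, see
\cite{Ki2,GMR,PS}. The number of indecomposable representations of a
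quiver over a finite field, of a given dimension, does not depend on
the orientation; this is the key step in V.~Kac's theorem
\cite{K1,K2,KR}. All three facts follow from Brauer's permutation
lemma, by which a finite group has equally many orbits on a finite
vector space and on its dual. The proof of that lemma produces no map
and says nothing about infinite fields. When there are finitely many
orbits over the complex numbers, a bijection was found by
V.~S.~Pyasetskii \cite{Py}. The three problems above, however, have
continuous families of orbits and are wild in general. In this paper
we give one construction that applies to all of them.

\medskip

Let $k$ be a field, $A$ a finite-dimensional $k$-algebra and $V$ a
finite-dimensional $A$-bimodule. The unit group $A^\times$ acts by
conjugation on $V$ and on $V^*=\Hom_k(V,k)$. The \emph{type} of
$v\in V$ is the multiset of the $A^\times$-conjugacy classes of the
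members of a complete set of primitive orthogonal idempotents of the
algebra $\{a\in A\mid av=va\}$. For a representation of a quiver, this
is the list of the dimension vectors of its indecomposable summands.
Throughout, the number of elements of a set is taken in
$\NN\cup\{\infty\}$, where $\NN=\ZZ_{\ge0}$.

\begin{thm}
\label{T:main}
Suppose that $k$ is perfect. Then $V$ and $V^*$ contain the same
number of $A^\times$-orbits of each type. If $k$ is finite or
algebraically closed, then the construction in Section
\ref{sect:proof} gives a type-preserving bijection between the two
sets of orbits. It takes any given orbit through at most $\dim V$
steps, each of which either pairs two uniquely determined orbits or
transposes a matrix.
\end{thm}

For a composition $b=(b_1,\dots,b_t)$ of $n$, let $P_b$ be the group
of block upper triangular matrices in $\GL_n(k)$ with diagonal blocks
of sizes $b_1,\dots,b_t$. Our first application concerns the question
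from \cite{GR}.

\begin{thm}
\label{T:par}
Let $k$ be finite or algebraically closed and let $b'$ be a
rearrangement of $b$. Then the construction gives a bijection from the
$P_b$-conjugacy classes in $\GL_n(k)$ to the $P_{b'}$-conjugacy
classes in $\GL_n(k)$, such that corresponding classes lie in the same
conjugacy class of $\GL_n(k)$. If $b'$ arises by interchanging two
adjacent parts of $b$, then corresponding classes lie in the same
class of the parabolic subgroup obtained by merging these two parts.
\end{thm}

For unipotent groups the construction is much more rigid. By a
\emph{unipotent action} of $G$ on a finite-dimensional space $V$ we
mean one of the following.
\begin{enumerate}
\item[(a)] The field $k$ is arbitrary, $\g$ is a finite-dimensional
nilpotent associative $k$-algebra, and $G=1+\g$ acts by conjugation on
a $\g$-bimodule $V$.
\item[(b)] The field $k$ has characteristic zero, $G$ is the group of
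$k$-points of a unipotent algebraic group with Lie algebra $\g$, and
$V$ is a rational module.
\end{enumerate}
In either case $V$ has a basis $v_1,\dots,v_r$ such that each
$\langle v_1,\dots,v_i\rangle$ is a submodule, which in case (a) means
a sub-bimodule. We fix such a basis.

\begin{thm}
\label{T:unip}
For each unipotent action there is a bijection
$\Theta:V/G\to V^*/G$, which depends only on the sequence of lines
$kv_1,\dots,kv_r$ and has the following properties.
\begin{enumerate}
\item[(i)] It commutes with extensions of the base field.
\item[(ii)] It commutes with every automorphism of the action that
stabilizes each line $kv_i$.
\item[(iii)] The orbits in $V$ and in $V^*$ have unique normal forms,
which make up constructible sets. On these sets $\Theta$ and
$\Theta^{-1}$ are piecewise rational. They are computed by a number of
field operations and tests for zero that is polynomial in
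$\dim V+\dim\g$.
\end{enumerate}
\end{thm}

The usual counting argument, read geometrically, compares the two sets
of normal forms only after both are multiplied by an affine space.
Such factors cannot be cancelled in general, see \cite{Bo}.

\begin{cor}
\label{C:Un}
There is a single algorithm, defined over $\ZZ$, which gives for every
field $k$ a bijection between the conjugacy classes and the coadjoint
orbits of $\U_n(k)$, equivariant under the diagonal torus. For
$p\ge n$, its composite with the orbit method is an explicit bijection
between the conjugacy classes and the irreducible characters of
$\U_n(q)$.
\end{cor}

In the same way, case (b) and A.~A.~Kirillov's theorem \cite{Ki1}
match the conjugacy classes of a connected, simply connected nilpotent
Lie group with its irreducible unitary representations.

\medskip

Our last application is to a finite-dimensional hereditary $k$-algebra
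$H$. The symmetrized Euler form of $H$ defines a symmetrizable
Kac--Moody root system in the Grothendieck group of $H$, whose simple
roots are the classes of the simple modules.

\begin{thm}
\label{T:kac}
Let $H$ be a finite-dimensional hereditary algebra over an infinite
perfect field. Up to isomorphism, the number of indecomposable
$H$-modules with dimension vector $d$ is $1$ if $d$ is a positive real
root, is infinite if $d$ is a positive imaginary root, and is $0$
otherwise.
\end{thm}

For algebraically closed fields this is Kac's theorem \cite{K1,K2}.
The analogue for finite fields is also known, see \cite{DX,Hu}. Over
arbitrary fields, the Dynkin and Euclidean cases and the case of two
simple modules are studied in \cite{DR,R}. We have not found the
general statement in the literature, even over the real numbers. All
the proofs of Kac's theorem in its full generality that we know of
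count points over finite fields, whereas ours stays over the given
field.

\medskip

We now describe the proof of Theorem \ref{T:main}. To each
sub-bimodule $S$ of $V$ we attach a set $X(S)$ of \emph{admissible}
points in $V/S\oplus S^*$. It is the projection of the set of pairs
$(v,\xi)\in V\oplus V^*$ with $\xi(av-va)=0$ for all $a\in A$. The
extreme cases are $X(0)=V$ and $X(V)=V^*$. For $S\sub S'$, we compare
$X(S)$ with $X(S')$ over each point of $V/S'\oplus S^*$. On replacing
$A$ by the stabilizer of this point and refining, we may assume that
$S'/S$ is simple. If the radical of $A$ still acts non-trivially, then
there is at most one orbit on each side. If it does not, then we are
left with a simple bimodule over a semisimple algebra and its dual,
which we compare directly. In this way $V$ is dualized one layer at a
time, and the orbits never have to be classified.

Several ingredients have precedents. Admissible points are linear
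analogues of the good classes of P.~X.~Gallagher \cite{Ga} in Clifford
theory. The closest earlier work known to us is that of R.~Cushman and
W.~van der Kallen \cite{CK} and of P.~Arathoon \cite{Ar}. They match
adjoint with coadjoint orbits for the Poincar\'e group and for certain
other semidirect products, by a reduction along one abelian normal
subgroup. The relation between orbits and the zero fibre of the moment
map is used in \cite{Py} and \cite{CB}. The normal forms in Theorem
\ref{T:unip} are the standard ones, as in \cite{Go,GMR,S}. Once
independence of the orientation is available, the deduction of Theorem
\ref{T:kac} follows Kac.

\medskip

These results have limits. They do not decide Higman's conjecture. The
bijection in Theorem \ref{T:par} is explicit but not canonical: it
depends on choices of orbit representatives, sub-bimodules,
complements and bases, and we do not show that it can be made
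compatible with field extensions. Some choice is unavoidable in
Theorem \ref{T:main}, which for $A=k$ is about a bijection between a
vector space and its dual. Finally, we do not know whether Theorem
\ref{T:main} holds over imperfect fields.

\smallskip

For standard facts about finite-dimensional algebras we use \cite{DK},
and for root systems \cite[Ch.\ 5]{K3}.

\section{Notation}
\label{sect:notn}

Algebras and bimodules are finite-dimensional over $k$, and $k$ acts
centrally. Except for the algebra $\g$ in (a), algebras have an
identity, which is shared by their subalgebras. We write $\dim$ for
dimension over $k$.

Let $V$ be an $A$-bimodule. We put $[a,v]=av-va$ and
$g\cdot v=gvg^{-1}$ for $a\in A$, $g\in A^\times$ and $v\in V$. The
dual $V^*$ is a bimodule via $(a\xi b)(v)=\xi(bva)$, so that
\begin{equation}
\label{e:skew}
\xi([a,v])=-[a,\xi](v).
\end{equation}
The stabilizer of $v$ in $A^\times$ is the unit group of the
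subalgebra $A_v=\{a\in A\mid[a,v]=0\}$. Any two complete sets of
primitive orthogonal idempotents of $A_v$ are conjugate under
$A_v^\times$, up to order. So the type of $v$ is well defined, and it
is constant on orbits. If $E$ is a subalgebra of $A$ that contains
$A_v$, then the type of $v$ with respect to $E$ determines its type
with respect to $A$.

Let $Z$ and $Z'$ be $A^\times$-stable subsets of two bimodules. We
write $Z\sim_AZ'$ if they contain the same number of orbits of each
type. Suppose that both bimodules map homomorphically to a bimodule
$Y$, and write $Z_y$ and $Z'_y$ for the fibres of $Z$ and $Z'$ over
$y\in Y$. The $A^\times$-orbits in $Z$ that lie over the orbit of $y$
correspond to the $A_y^\times$-orbits in $Z_y$, and $A_z\sub A_y$ for
$z\in Z_y$. Therefore
\begin{equation}
\label{e:fibre}
Z_y\sim_{A_y}Z'_y\ \text{ for all }y\in Y
\quad\Longrightarrow\quad Z\sim_AZ'.
\end{equation}
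Moreover, type-preserving bijections of orbits, given for one $y$ in
each orbit of $Y$, combine to give such a bijection for $Z$ and $Z'$.

\smallskip

For sub-bimodules $S\sub S'$ of $V$ we define the bimodules
\[
M(S,S')=V/S'\oplus S^*\qquad\text{and}\qquad M(S)=M(S,S).
\]
If $S\sub T\sub T'\sub S'$, then projection and restriction give a
surjection $M(T,T')\to M(S,S')$. In particular, $M(S)$ and $M(S')$
both map onto $M(S,S')$.

Let $z\in M(S)$ and lift it to $(v,\xi)\in V\oplus V^*$. We call $z$
\emph{admissible} if
\begin{equation}
\label{e:adm}
\xi([a,v])=0\quad\text{for all }a\in A_z.
\end{equation}
For $a\in A_z$ we have $[a,v]\in S$, and $[a,\xi]$ vanishes on $S$. So
by \eqref{e:skew} this condition does not depend on the lift. The
admissible points form an $A^\times$-stable set $X(S)$, and $X(0)=V$.
Admissibility of $z$ is unaffected when $A$ is replaced by a
subalgebra that contains $A_z$.

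Suppose that $V=V'\oplus S$ as bimodules. Then we may take $v\in V'$,
and $[a,v]\in V'\cap S=0$ for $a\in A_z$. Hence
\begin{equation}
\label{e:split}
X(S)=V'\oplus S^*.
\end{equation}
In particular, $X(V)=V^*$.

\section{The orbits on a simple bimodule}
\label{sect:simple}

The aim of this section is to prove Theorem \ref{T:main} for a simple
bimodule over a semisimple algebra. We use the language of species
\cite{DR,R}, which is needed again for Theorem \ref{T:kac}.

A \emph{species} $\CS$ consists of a finite set $I$, division algebras
$D_i$ for $i\in I$, and $D_j$-$D_i$-bimodules $W_{ji}$ for $i,j\in I$.
If $W_{ji}\ne0$, then we say that there is an arrow $i\to j$; loops
are allowed. A representation $X$ consists of finite-dimensional right
$D_i$-spaces $X_i$ and $D_i$-linear maps
$X_i\to X_j\otimes_{D_j}W_{ji}$. For $d\in\NN^I$ we put
\[
A(d)=\prod_i\Mat_{d_i}(D_i),\qquad
R(d)=\bigoplus_{i,j}\Mat_{d_j\times d_i}(W_{ji}).
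\]
The $A(d)^\times$-orbits in the bimodule $R(d)$ are the isomorphism
classes of representations with dimension vector $d$. The type of a
representation is the list of the dimension vectors of its
indecomposable summands. We write $n_\CS(d)$ for the number of
isomorphism classes of indecomposables with dimension vector $d$, and
we set $n_\CS(d)=0$ if $d\notin\NN^I$.

To \emph{reverse} an arrow $i\to j$ is to replace it by an arrow
$j\to i$ with bimodule $W_{ji}^*$. This replaces the corresponding
summand of $R(d)$ by its dual, since
\[
\Mat_{d_j\times d_i}(W_{ji})^*\cong\Mat_{d_i\times d_j}(W_{ji}^*).
\]

For representations $X$ and $Y$, the spaces $\Hom(X,Y)$ and
$\Ext^1(X,Y)$ are the kernel and the cokernel of the usual map
\[
\bigoplus_i\Hom_{D_i}(X_i,Y_i)\longrightarrow
\bigoplus_{i,j}\Hom_{D_i}(X_i,Y_j\otimes_{D_j}W_{ji}).
\]
So $\Ext^1(X,-)$ is right exact. If $x$ and $y$ are the dimension
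vectors of $X$ and $Y$, then $\dim\Hom(X,Y)-\dim\Ext^1(X,Y)$ equals
\[
\langle x,y\rangle=\sum_if_ix_iy_i-\sum_{i,j}w_{ji}x_iy_j,
\qquad\text{where }f_i=\dim D_i,\ w_{ji}=\dim W_{ji}.
\]
The symmetric form $(x,y)=\langle x,y\rangle+\langle y,x\rangle$ is
unchanged when arrows are reversed.

Suppose that $\CS$ is \emph{acyclic}, that is, it has no oriented
cycles. Let $\eps_i$ be the standard basis vectors of $\ZZ^I$. The
Weyl group is generated by the reflections
$s_i(x)=x-f_i^{-1}(x,\eps_i)\eps_i$. Let $\CF$ be the set of non-zero
$d\in\NN^I$ with connected support and $(d,\eps_i)\le0$ for all $i$.
The real roots are the Weyl group conjugates of the $\eps_i$, and the
positive imaginary roots are the conjugates of the elements of $\CF$.
If $i$ is a sink or a source, let $\sigma_i\CS$ be obtained by
reversing all arrows at $i$. The reflection functors of
\cite[\S2]{DR} give
\begin{equation}
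\label{e:refl}
n_\CS(d)=n_{\sigma_i\CS}(s_id)\qquad
\text{for all non-zero }d\in\NN^I\text{ with }d\ne\eps_i.
\end{equation}

The next lemma adapts Kac's dimension count \cite{K1} to species.

\begin{lem}
\label{L:fund}
Let $k$ be infinite. Then $n_\CS(d)=\infty$ in each of the following
cases:
\begin{enumerate}
\item[(i)] $\CS$ has one vertex and a loop, and $d\ge1$;
\item[(ii)] $\CS$ is acyclic and $d\in\CF$.
\end{enumerate}
\end{lem}

\begin{proof}
We view $R(d)$ as an affine space, and $A(d)^\times$ as the group of
$k$-points of an algebraic group of dimension $\dim A(d)$. In both
cases $\dim A(d)-\dim R(d)=\langle d,d\rangle\le0$. Since scalars act
trivially, each orbit lies in a proper closed subvariety. As $k$ is
infinite, the $k$-points outside any proper closed subvariety of
$R(d)$ therefore meet infinitely many orbits.

Let $x\in\NN^I$ with $x\le d$. The representations with a direct
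summand of dimension vector $x$ are conjugate to block diagonal ones,
so they lie in a closed subvariety of dimension at most
$\dim R(d)+(x,d-x)$. Those with a subrepresentation of dimension
vector $x$ are conjugate to block triangular ones, so they lie in a
closed subvariety of dimension at most
$\dim R(d)+\langle x,d-x\rangle$.

In case (ii) we may assume that $d$ has support $I$. On writing
$x_i=t_id_i$ and choosing any order on $I$, we have
\begin{equation}
\label{e:kac}
(x,d-x)=\sum_it_i(1-t_i)d_i\,(d,\eps_i)
-\sum_{i<j}(w_{ij}+w_{ji})d_id_j(t_i-t_j)^2.
\end{equation}
If this is negative for all $x$ other than $0$ and $d$, then the
decomposable representations lie in a proper closed subvariety, and we
are done. Otherwise $(d,\eps_i)=0$ for all $i$, because $I$ is
connected. Write $d=m\delta$, where $\delta\in\NN^I$ is indivisible.
Then \eqref{e:kac}, applied to $\delta$, gives $\langle x,x\rangle>0$
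for all $x\le\delta$ other than $0$ and $\delta$. Outside a proper
closed subvariety of $R(\delta)$, the dimension vector $x$ of any
proper non-zero subrepresentation satisfies
$\langle x,\delta-x\rangle\ge0$, and so $\langle x,\delta\rangle>0$.

Let $\CC$ be the category of representations on whose dimension vector
$\langle-,\delta\rangle$ vanishes, and on all of whose
subrepresentations it is non-negative. This category is closed under
kernels, cokernels and extensions, cf.\ \cite{Kin}. We have just shown
that it has infinitely many simple objects with dimension vector
$\delta$. In case (i) the same is true if we put $\delta=1$ and $m=d$,
and let $\CC$ be the category of all representations.

In either case, let $X$ be such a simple object. Then $\End(X)$ is a
division algebra, and $\Ext^1(X,X)\ne0$ because
$\langle\delta,\delta\rangle\le0$. We construct objects $X^{(l)}$ of
$\CC$ with $l$ composition factors, all isomorphic to $X$, and
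surjections $\pi_l:X^{(l)}\to X$ such that
$\Hom(X^{(l)},X)=\End(X)\pi_l$. Start with $X^{(1)}=X$. By right
exactness, there is an extension
\[
0\to X^{(l)}\to X^{(l+1)}\xrightarrow{\pi_{l+1}}X\to0
\]
whose pushout along $\pi_l$ does not split. No non-zero multiple of
$\pi_l$ extends to $X^{(l+1)}$, so every map $X^{(l+1)}\to X$ factors
through $\pi_{l+1}$, as required. Each non-zero direct summand of
$X^{(m)}$ maps onto $X$, so $X^{(m)}$ is indecomposable. It has
dimension vector $d$, and it determines $X$ by the Jordan--H\"older
theorem.
\end{proof}

\begin{prop}
\label{P:simple}
Let $B$ be a semisimple algebra and $W$ a simple $B$-bimodule. Then
$W\sim_BW^*$. If $k$ is finite or algebraically closed, then
transposition of matrices gives a type-preserving bijection between
the sets of orbits.
\end{prop}

\begin{proof}
We may write $B=\prod_l\Mat_{d_l}(D_l)$ and
$W=\Mat_{d_j\times d_i}(W_0)$, where $W_0$ is a simple
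$D_j$-$D_i$-bimodule and possibly $i=j$.

Suppose that $k$ is finite or algebraically closed. Then the $D_l$ are
fields, and $W_0$ is a quotient field $F$ of $D_j\otimes_kD_i$. The
trace form identifies $F^*$ with $F$, so
$W^*=\Mat_{d_i\times d_j}(F)$. The bijection $w\mapsto w^\T$ from $W$
to $W^*$ satisfies $(awb)^\T=b^\T w^\T a^\T$ for $a,b\in B$. So it
maps orbits to orbits, and it maps $B_w$ anti-isomorphically onto
$B_{w^\T}$. Every idempotent of $B$ is conjugate to its transpose, so
types are preserved.

Now let $k$ be any infinite field. Let $\CS$ be the species with the
single arrow $W_0$, and let $\CS'$ be its reverse. By the
Krull--Schmidt theorem, it is enough to show that
$n_\CS(x)=n_{\CS'}(x)$ for all non-zero $x$. We may discard the
vertices other than $i$ and $j$. If $i=j$, then both numbers are
infinite by Lemma \ref{L:fund}(i).

If $i\ne j$, then we use induction on $x_i+x_j$. Both numbers are $1$
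if $x$ is $\eps_i$ or $\eps_j$, and both are infinite if $x\in\CF$, by
Lemma \ref{L:fund}(ii). In all other cases $(x,\eps_l)>0$ for some
$l\in\{i,j\}$, so $s_lx<x$. The vertex $l$ is a sink or a source, and
\eqref{e:refl} and induction give
\[
n_\CS(x)=n_{\CS'}(s_lx)=n_\CS(s_lx)=n_{\CS'}(x).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T:main}}
\label{sect:proof}

Fix sub-bimodules $S\sub S'$ of $V$ and a point $y\in M(S,S')$. We put
$E=A_y$ and $W=S'/S$, and we write $L$ and $R$ for the fibres of
$X(S)$ and $X(S')$ over $y$.

Choose a lift $(v,\xi)\in V\oplus V^*$ of $y$. The points of $M(S)$
over $y$ are the images of the pairs $(v+w,\xi)$ with $w\in W$, and
those of $M(S')$ are the images of the pairs $(v,\xi+\varphi)$ with
$\varphi\in W^*$. Here $w$ is lifted to $S'$, and $\varphi$ is
extended to $V$. In this way we regard $L$ as a subset of $W$ and $R$
as a subset of $W^*$, on which $E^\times$ acts by affine maps. For
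$a\in E$ we define
\[
\alpha(a)=[a,v]+S\in W,\qquad
\beta(a)=[a,\xi]|_{S'}\in W^*,\qquad
c(a)=\xi([a,v])\in k.
\]
For $w\in W$ and $\varphi\in W^*$ we consider the linear form on $E$
given by
\begin{equation}
\label{e:mu}
\mu_{w,\varphi}(a)=(\xi+\varphi)([a,v+w])
=c(a)-\beta(a)(w)+\varphi(\alpha(a))+\varphi([a,w]).
\end{equation}
As with \eqref{e:adm}, it depends only on the two points of $M(S)$ and
$M(S')$ in question. Hence the set
\[
\Lambda=\{(w,\varphi)\in W\times W^*\mid\mu_{w,\varphi}=0\}
\]
is stable under $E^\times$.

\begin{lem}
\label{L:proj}
The sets $L$ and $R$ are the two projections of $\Lambda$.
\end{lem}

\begin{proof}
The stabilizer algebra of the point $w$ is the kernel of the linear
map $\lambda:E\to W$ given by $\lambda(a)=\alpha(a)+[a,w]$. So $w$ is
admissible if and only if $\mu_{w,0}$ vanishes on $\ker\lambda$, that
is, if and only if $\mu_{w,0}=-\varphi\circ\lambda$ for some
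$\varphi\in W^*$. This proves the claim for $L$, because
$\mu_{w,\varphi}=\mu_{w,0}+\varphi\circ\lambda$. The proof for $R$ is
the same, since \eqref{e:skew} gives
\[
\mu_{w,\varphi}(a)=\mu_{0,\varphi}(a)-(\beta(a)+[a,\varphi])(w).
\qedhere
\]
\end{proof}

The following lemma is the main step.

\begin{lem}
\label{L:step}
Suppose that $k$ is perfect and that $W$ is a simple $E$-bimodule. Let
$J$ be the radical of $E$ and let $B$ be a subalgebra with
$E=B\oplus J$. Then one of the following holds.
\begin{enumerate}
\item[(i)] The sets $L$ and $R$ are empty.
\item[(ii)] Each of $L$ and $R$ is a single orbit, and these orbits
have the same type.
\item[(iii)] For a suitable lift of $y$, we have $L=W$ and $R=W^*$,
and $E^\times$ acts on them linearly through $B^\times$. The
stabilizer algebras are $B_w\oplus J$ and $B_\varphi\oplus J$.
\end{enumerate}
In each case $L\sim_ER$.
\end{lem}

\begin{proof}
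Since $k$ is perfect, $B$ exists by the Wedderburn--Malcev theorem and
is separable. So the surjection $V\oplus V^*\to M(S,S')$ splits as a
map of $B$-bimodules, and we may choose the lift $(v,\xi)$ to commute
with $B$. Then $\alpha$, $\beta$ and $c$ vanish on $B$. If $\Lambda$
is empty, then (i) holds by Lemma \ref{L:proj}. We assume from now on
that it is not.

As $W$ is simple, $JW=WJ=0$. The map $\alpha$ is a derivation, so its
restriction to $J$ is a homomorphism of $E$-bimodules. Therefore
$\alpha(J)$ is $0$ or $W$. Likewise $\beta(J)$ is $0$ or $W^*$.

Suppose that $\alpha(J)=W$. For $j\in J$ we have
\[
(1+j)\cdot(v+w)=v+w+[j,v+w](1+j)^{-1}\equiv v+w+\alpha(j)\pmod S.
\]
So each orbit of $1+J$ in $\Lambda$ contains a point $(0,\varphi)$. By
\eqref{e:mu}, such a point satisfies $\varphi\circ\alpha=-c$, and this
determines $\varphi$. Thus $\Lambda$ is a single orbit, and so are $L$
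and $R$. To compare their types, let $b\in B$ and $j\in J$. Since $v$
and $\xi$ commute with $b$, we have
\[
\varphi([b,\alpha(j)])=\varphi(\alpha([b,j]))=-c([b,j])
=-\xi([b,[j,v]])=0.
\]
Hence $\varphi$ commutes with $B$. So $B$ lies in the stabilizer
algebras of both $0\in L$ and $\varphi\in R$. A complete set of
primitive orthogonal idempotents of $B$ stays primitive in $E$, and so
in both of these algebras. The types therefore agree, and (ii) holds.

If $\beta(J)=W^*$, then (ii) holds by symmetry. Indeed, replacing
$(V,S,S')$ by $(V^*,S'^\perp,S^\perp)$ interchanges $L$ with $R$ and
$\alpha$ with $\beta$, and changes the signs of $c$ and $\mu$.

In the remaining case $\alpha=\beta=0$. Then each $\mu_{w,\varphi}$
agrees with $c$ on $J$. As $\Lambda$ is not empty, we get $c=0$. So
$\Lambda$ contains all the points $(w,0)$ and $(0,\varphi)$, and (iii)
holds. Primitive idempotents of $B_w$ stay primitive in $B_w\oplus J$,
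and similarly for $\varphi$. Hence $L\sim_ER$, by Proposition
\ref{P:simple}.
\end{proof}

\begin{prop}
\label{P:flip}
Let $k$ be perfect. For all sub-bimodules $S\sub S'$ of $V$ and all
$y\in M(S,S')$, we have $X(S)_y\sim_{A_y}X(S')_y$.
\end{prop}

\begin{proof}
We use induction on $\dim S'/S$, for all $A$ and $V$ at once. The case
$S=S'$ is trivial. The two fibres do not change when $A$ is replaced
by $A_y$, so we may assume that $A=A_y$. If $S'/S$ is now simple, then
Lemma \ref{L:step} applies.

Otherwise, choose a sub-bimodule $T$ strictly between $S$ and $S'$,
and let $X(T)_y$ be the fibre of $X(T)$ over $y$. Both $X(S)_y$ and
$X(T)_y$ map to $M(S,T)$. Their fibres over $y'\in M(S,T)$ are
$X(S)_{y'}$ and $X(T)_{y'}$ if $y'$ lies over $y$, and are empty if it
does not. By induction and \eqref{e:fibre} we get
$X(S)_y\sim_AX(T)_y$. The same argument with $M(T,S')$ gives
$X(T)_y\sim_AX(S')_y$.
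\end{proof}

We apply Proposition \ref{P:flip} to the pair $0\sub S$. With
\eqref{e:fibre}, this shows that $V\sim_AX(S)$ for every sub-bimodule
$S$. In view of \eqref{e:split}, we obtain
\begin{equation}
\label{e:partial}
V'\oplus S\sim_AV'\oplus S^*
\end{equation}
for any two bimodules $V'$ and $S$. The case $V'=0$ is the first
assertion of Theorem \ref{T:main}.

If $k$ is finite or algebraically closed, then each use of Lemma
\ref{L:step} comes with a bijection. In case (ii) it pairs the two
orbits, and in case (iii) it is transposition. The proof of
Proposition \ref{P:flip} combines and composes these bijections. By
induction, a given orbit passes through at most $\dim S'/S$ of them.
This completes the proof of Theorem \ref{T:main}.

\section{Proofs of Theorems \ref{T:par}, \ref{T:unip} and \ref{T:kac}}
\label{sect:appl}

\begin{proof}[Proof of Theorem \ref{T:par}]
By composing bijections, we may assume that $b'$ arises from $b$ by
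interchanging $m=b_i$ and $m'=b_{i+1}$. Let $Q$ be the parabolic
subgroup obtained by merging these parts. It contains $P_b$ and
$P_{b'}$. Let $W$ be the subquotient of $k^n$, of dimension $m+m'$,
that corresponds to the merged block.

Fix a representative $x$ of a $Q$-conjugacy class in $\GL_n(k)$. Let
$C$ be the algebra of matrices that commute with $x$ and preserve the
flag defining $Q$. Then $C^\times=C_Q(x)$, and $W$ is a $C$-module.
The $P_b$-classes in the $Q$-class of $x$ correspond to the
$C^\times$-orbits on $Q/P_b$, which is the set of $m$-dimensional
subspaces of $W$. In the same way, the $P_{b'}$-classes correspond to
the $C^\times$-orbits on the subspaces of codimension $m$.

Put $A=C\times\Mat_m(k)$ and $V=\Hom_k(k^m,W)$, with $C$ acting on the
left and $\Mat_m(k)$ on the right. The trace identifies $V^*$ with
$\Hom_k(W,k^m)$. By taking images and kernels, we identify our two
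sets of orbits with the $A^\times$-orbits of injective maps in $V$ and
of surjective maps in $V^*$.

The elements $(0,e)\in A$, where $e$ is an idempotent of rank one,
form a conjugacy class of primitive idempotents. Such an element
commutes with $f\in V$ if and only if $fe=0$. So this class occurs in
the type of $f$ precisely when $f$ is not injective. Similarly, it
occurs in the type of $\varphi\in V^*$ precisely when $\varphi$ is not
surjective. The bijection of Theorem \ref{T:main} preserves types, so
it restricts to the required bijection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unip}]
In both cases we write $[a,z]$ for the action of $a\in\g$ on an
element $z$ of a module, and we put $\g_z=\{a\in\g\mid[a,z]=0\}$. Let
$e(a)=1+a$ in case (a), and $e(a)=\exp a$ in case (b). The stabilizer
of $z$ is $G_z=e(\g_z)$. If $[a,z]$ lies in a one-dimensional
submodule, then
\begin{equation}
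\label{e:transl}
e(a)\cdot z=z+[a,z].
\end{equation}
The definitions of $M(S,S')$, $X(S)$ and $\Lambda$, and the proof of
Lemma \ref{L:proj}, use only \eqref{e:skew} and equivariance. So they
apply with $\g$ and $G$ in place of $A$ and $A^\times$.

Let $S_i=\langle v_1,\dots,v_i\rangle$. Let $x_1,\dots,x_r$ be the
coordinates on $V$, and let $\xi_1,\dots,\xi_r$ be the dual
coordinates on $V^*$. We list the coordinates of $M(S_i,S_j)$ in the
order
\[
x_r,\ x_{r-1},\ \dots,\ x_{j+1},\ \xi_1,\ \xi_2,\ \dots,\ \xi_i.
\]
Forgetting a final segment of this list is a homomorphism of modules.
Given a point and one of its coordinates, consider the stabilizer of
the point formed by the preceding coordinates. By \eqref{e:transl},
this group either fixes the given coordinate or permutes its possible
values transitively. In the second case we call the coordinate
\emph{inert}. A point is in \emph{normal form} if all its inert
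coordinates are zero.

By induction on the number of coordinates, each orbit contains exactly
one point in normal form. This point, and an element of $G$ that
conjugates a given point to it, are found by solving one linear system
for each coordinate. Inertness is a condition on the ranks of these
systems, so the points in normal form make up a constructible set.

We next define a bijection $\theta_i:X(S_{i-1})/G\to X(S_i)/G$. Every
orbit on either side meets the fibre over exactly one point
$y\in M(S_{i-1},S_i)$ in normal form. Lift $y$ to $(v,\xi)$ by setting
the missing coordinates equal to zero. The two fibres $L$ and $R$ over
$y$ have coordinates $x_i$ and $\xi_i$. We may regard $\alpha$,
$\beta$ and $c$ as linear forms on $\g_y$. For $a\in\g_y$, the element
$e(a)$ adds $\alpha(a)$ to $x_i$ and $\beta(a)$ to $\xi_i$. By
\eqref{e:mu}, the set $\Lambda$ is defined by
\[
c-x_i\beta+\xi_i\alpha=0.
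\]
If $\Lambda$ is empty, then so are $L$ and $R$. We assume that it is
not.

If $\alpha\ne0$, then each $G_y$-orbit in $\Lambda$ contains a point
with $x_i=0$, and the equation then determines $\xi_i$. So $\Lambda$
is a single orbit. The same holds if $\beta\ne0$. In these cases $L$
and $R$ are single orbits, and $\theta_i$ pairs them. If
$\alpha=\beta=0$, then $c=0$, so that $L$ and $R$ are whole lines on
which $G_y$ acts trivially. Put $s^\dagger=s^{-1}$ for $s\ne0$, and
$0^\dagger=0$. In all cases we define $\theta_i$ by replacing the
coordinate $x_i$ with
\begin{equation}
\label{e:rule}
\xi_i=
\begin{cases}
0&\text{if }\beta\ne0,\\
-c/\alpha&\text{if }\beta=0\text{ and }\alpha\ne0,\\
x_i^\dagger&\text{if }\alpha=\beta=0.
\end{cases}
\end{equation}
In the second line $c$ is a multiple of $\alpha$, because $\Lambda$ is
not empty. The map $\theta_i$ is a bijection, and its inverse is given
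by the symmetric rule.

We set $\Theta=\theta_r\circ\dots\circ\theta_1$. Rescaling $v_i$
multiplies $x_i$ and $\xi_i$ by mutually inverse scalars, and this
preserves the normal forms and the rule \eqref{e:rule}. So $\Theta$
depends only on the lines $kv_i$, and (ii) holds. The ranks of linear
systems do not change under field extensions, which gives (i).
Finally, $\Theta$ and $\Theta^{-1}$ are computed by solving $O(r^2)$
linear systems and applying the resulting group elements. On each of
the finitely many branches of this computation, the output is a
rational function of the input. This gives (iii).
\end{proof}

To deduce Corollary \ref{C:Un}, take $V=\g$ to be the algebra of
strictly upper triangular matrices. Order the matrix units $e_{ij}$ by
decreasing $j-i$, and then by increasing $i$. The initial segments
span ideals, and the diagonal torus stabilizes each line $ke_{ij}$.
The map $x\mapsto1+x$ identifies the orbits in $\g$ with the conjugacy
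classes of $\U_n(k)$, and the algorithm above does not depend on $k$.
For $p\ge n$, the orbit method gives a bijection between the coadjoint
orbits and the irreducible characters of $\U_n(q)$, once a non-trivial
additive character of the field is fixed \cite{Kaz}.

\begin{proof}[Proof of Theorem \ref{T:kac}]
As $k$ is perfect, the category of $H$-modules is equivalent to the
category of representations of an acyclic species $\CS$, see
\cite[Ch.\ 8]{DK} and \cite{DR}. Reversing a set of arrows dualizes a
direct summand of $R(d)$. The indecomposable representations are those
whose type has just one member. So \eqref{e:partial} shows that
$n(d)=n_\CS(d)$ is the same for all acyclic orientations.

Each vertex $i$ is a sink for some acyclic orientation. Hence
\eqref{e:refl} gives $n(d)=n(s_id)$ for all $i$ and all non-zero
$d\in\NN^I$ with $d\ne\eps_i$. Recall that $s_i$ permutes the positive
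real roots other than $\eps_i$, and permutes the positive imaginary
roots. We now use induction on $\sum_id_i$. If $d$ is a simple root,
then $n(d)=1$.

Suppose that $d$ is not a simple root and that $(d,\eps_i)>0$ for some
$i$. If $s_id\in\NN^I$, then the result for $d$ follows from that for
$s_id<d$. If not, then $n(d)=0$ and $d$ is not a root.

It remains to consider the case where $(d,\eps_i)\le0$ for all $i$. If
the support of $d$ is disconnected, then $n(d)=0$ and $d$ is not a
root. Otherwise $d\in\CF$ is an imaginary root, and $n(d)=\infty$ by
Lemma \ref{L:fund}.
\end{proof}

We end with three computations that show the bijections at work.

\begin{exmps}
(i). Let $G=\U_3(k)$, with the basis $e_{13},e_{12},e_{23}$, and let
$x=ae_{12}+be_{23}+ze_{13}$. If $(a,b)\ne(0,0)$, then $\Theta$ maps
the orbit of $x$ to the fixed point
$a^\dagger e_{12}^*+b^\dagger e_{23}^*$. If $a=b=0$, then it maps $x$
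to the orbit of $z^\dagger e_{13}^*$. Thus the non-central classes
correspond to the non-trivial linear characters, and the non-trivial
central classes correspond to the remaining non-trivial irreducible
characters when $k$ is finite. No bijection can preserve the sizes of
orbits here, since $\U_3(q)$ has $q$ fixed points on $\g$ and $q^2$ on
$\g^*$.

\smallskip

(ii). Let $G=\U_4(k)$, with the basis
$e_{14},e_{13},e_{24},e_{12},e_{23},e_{34}$. Let
\[
x=ae_{12}+be_{34}+ue_{13}+we_{24}+ze_{14},
\]
where $ab\ne0$ and $\Delta=aw+bu\ne0$. The normal form of $x$ has
$x_{24}=0$ and $x_{13}=\Delta/b$. The first two steps give
$\xi_{14}=0$ and $\xi_{13}=b/\Delta$. In the third step $\g_y=\g$, and
for $g=(g_{ij})\in\g$ we have
\[
\alpha(g)=bg_{23},\qquad\beta(g)=0,\qquad
c(g)=-\frac{ab}{\Delta}\,g_{23}.
\]
So $\xi_{24}=a/\Delta$. In the fourth and fifth steps $\beta\ne0$, and
in the last step $\alpha=\beta=0$. Hence $\Theta$ maps the orbit of
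$x$ to the orbit of
\[
\frac b\Delta\,e_{13}^*+\frac a\Delta\,e_{24}^*+\frac1b\,e_{34}^*.
\]

\smallskip

(iii). In Theorem \ref{T:par}, take $b=(1,n-1)$ and $b'=(n-1,1)$, and
let $x$ be a regular unipotent element. Then $C=k[t]/(t^n)$ and $W=C$.
There are $n$ orbits on the lines in $W$, represented by the lines
$kt^j$ for $0\le j<n$. We use the sub-bimodules $S_i=t^{n-i}C$ of
$V=W$. Starting from $t^j$, each step before the layer
$t^jC/t^{j+1}C$ is of kind (ii) in Lemma \ref{L:step} and produces the
zero form. At that layer, transposition produces a non-zero form. All
later steps are again of kind (ii). So the orbit of the lines that
generate $t^jC$ is matched with the orbit of the hyperplanes whose
largest submodule is $t^{j+1}C$.
\end{exmps}

\end{document}
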